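\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\DTCS}{\operatorname{DTCS}}
\newcommand{\Cht}{C_{\mathrm{ht}}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1.}}}
\newcommand{\parhead}[1]{\smallskip\noindent\textbf{#1}}

\title[Height of critical beta-splitting trees by induction]
{The Height of Critical Beta-Splitting Trees:\\ A Proof by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
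We give a short proof of Ma's theorem that the height $L_n^*$ of the
discrete-time critical beta-splitting tree on $n$ leaves satisfies
\[
  \frac{L_n^*}{(\log n)^2}\longrightarrow
  \Cht:=\min_{\theta>1}\frac{\theta}{2\{\psi(\theta)+\gamma\}}\approx0.976
\]
almost surely and in every $L^p$ with $1\le p<\infty$. Each tail of $L_n^*$
is bounded by an explicit function, by induction on the height. The argument
needs no continuous-time embedding and no theorem on fragmentations or
branching random walks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Ma~\cite{Ma} recently found the leading asymptotics of the height of
Aldous's critical beta-splitting tree~\cite{AldousCladograms}. We derive
this result directly from the recursion given by the first split.

Let $h_m=1+\frac12+\dots+\frac1m$. The tree $\DTCS(n)$ is built from the root
clade $\{1,\dots,n\}$ by splitting clades independently until only singletons
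remain. A clade with $m\ge2$ labels sends $i$ uniformly chosen labels to its
left child, and the others to its right child, with probability
\begin{equation}\label{eq:splitting-rule}
  q(m,i)=\frac1{2h_{m-1}}\Bigl(\frac1i+\frac1{m-i}\Bigr),
  \qquad 1\le i<m.
\end{equation}
The height $L_n^*$ is the largest number of edges on a path from the root to
a leaf. As in \cite{Ma}, almost-sure statements refer to the coupling of
Aldous and Janson~\cite[Theorem~2.3 and Remark~2.7]{AldousJansonIII}, in
which $\DTCS(n)$ is obtained from $\DTCS(n+1)$ by removing leaf $n+1$ and
suppressing its parent. This operation lengthens no path, so
\begin{equation}\label{eq:monotone}
  L_n^*\le L_{n+1}^*,\qquad n\ge1.
\end{equation}
Nothing else about the coupling will be used.

With $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$, put
$\kappa(\theta):=\psi(\theta)+\gamma$.

\begin{theorem}[{Ma~\cite[Theorem~1.1]{Ma}}]\label{thm:main}
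The equation $\theta\psi'(\theta)=\kappa(\theta)$ has exactly one root
$\theta_*$ in $(1,\infty)$, and for each $p\in[1,\infty)$,
\[
  \frac{L_n^*}{(\log n)^2}
  \xrightarrow[n\to\infty]{\mathrm{a.s.},\,L^p}
  \Cht:=\min_{\theta>1}\frac{\theta}{2\kappa(\theta)}
  =\frac1{2\psi'(\theta_*)}.
\]
\end{theorem}

\subsection{Related works}
\label{sec:related-work}

Aldous and Pittel~\cite[Theorem~1.5]{AldousPittel} bounded
$L_n^*/(\log n)^2$ by about $42.9$ with high probability and conjectured that
the ratio converges. The question reappears as Open Problem~4 of Aldous and
Janson~\cite{AldousJansonII}. Ma's solution, the only earlier proof we know,
embeds the tree in a homogeneous interval fragmentation. It compares graph
distance with an integrated splitting rate, controls the number of labels in
all intervals at once, and selects a long lineage by a greedy block
construction. The constant is supplied by Bertoin's strong law for the
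largest fragment~\cite{Bertoin}. The proof below uses none of these steps.

Our approach is closer to that of Aldous and Pittel, who study this model by
finding explicit solutions of recursive inequalities, and who also compare
the resulting sums with integrals by monotonicity. Their bound on $L_n^*$
comes from a linear recursion for the height of a random leaf. We work
instead with the nonlinear recursion for the law of $L_n^*$.

For search trees, the analogous recursion and its travelling fronts were
studied by Drmota~\cite{Drmota}, Chauvin and Drmota~\cite{ChauvinDrmota}, and
Majumdar, Dean and Krapivsky~\cite{MajumdarDeanKrapivsky}. Bounding the speed
of an order-preserving recursion by comparison with a moving profile is a
classical method; see Weinberger~\cite{Weinberger}. Our upper bound is a form
of the usual exponential first-moment estimate for branching processes, as
in Kingman~\cite{Kingman}. What we add is the choice of comparison functions,
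chiefly the one in Lemma~\ref{lem:profile}.

\subsection{Roadmap of the proof}
\label{sec:roadmap}

We compare the tails of $L_n^*$ at level $k$ with functions of the single
variable
\[
  x=\log n-\sqrt{2vk},
\]
where $v>0$ is a parameter. Near $x=0$, raising $k$ by one lowers $x$ by
about $v/h_{n-1}$, so $e^{\theta x}$ loses a fraction of about
$v\theta/h_{n-1}$. Replacing $e^{\theta x}$ by its sum over the two children
of the root loses, on average, a fraction of about $\kappa(\theta)/h_{n-1}$
(Lemma~\ref{lem:split}). The critical parameter is therefore
$v_*=\max_{\theta>1}\kappa(\theta)/\theta$, for which $x=0$ means
$k=\Cht(\log n)^2$.

\parhead{Proof sketch for the upper bound.}
For $v=v_*$ and $\theta=\theta_*$ the two losses balance. A union bound over
the two children then carries the estimate
$\P(L_n^*\ge k)\le Ce^{\theta_*x}$ from $k$ to $k+1$.

\parhead{Proof sketch for the lower bound.}
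For $v>v_*$ we have $v\theta>\kappa(\theta)$ for \emph{every} $\theta>1$.
We may thus use a function that is only locally close to an exponential,
such as $e^xx^N$ with $N$ large, whose local exponent is $1+N/x$. After a
constant shift of $x$, we prove by induction that
\[
  \P(L_n^*\le k)\le\frac1{1+\delta e^x(x^N-1)}\qquad\text{whenever }x\ge1.
\]
The small constant $\delta$ controls the nonlinearity of the recursion.

\subsection{Further Questions}
\label{sec:further-questions}

Ma~\cite[Open Problem~1.2]{Ma} asks whether
$(L_n^*-\Cht(\log n)^2)/(\log n)^{3/2}$ has a nondegenerate limit law, and
whether that law is Gaussian. Proposition~\ref{prop:upper} gives
\[
  \P\bigl(L_n^*\ge\Cht(\log n+y)^2\bigr)\le Ce^{-\theta_*y},\qquad y\ge0.
\]
Any limit law is thus supported on $(-\infty,0]$, which excludes a
nondegenerate Gaussian. We do not determine the order of the second term.

\section{The first split}
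\label{sec:first-split}

\subsection{The height recursion}

For $n\ge2$, let $V_n$ be the fraction of labels in the left child of the
root, so that $\P(V_n=i/n)=q(n,i)$. Given $V_n=i/n$, the heights of the two
subtrees are independent copies of $L_i^*$ and $L_{n-i}^*$. Hence, for
integers $k\ge0$,
\begin{align}
  \P(L_n^*\le k+1)
  &=\sum_{i=1}^{n-1}q(n,i)\,\P(L_i^*\le k)\,\P(L_{n-i}^*\le k),
  \label{eq:product}\\
  \P(L_n^*\ge k+1)
  &\le\sum_{i=1}^{n-1}q(n,i)\bigl[\P(L_i^*\ge k)+\P(L_{n-i}^*\ge k)\bigr].
  \label{eq:union}
\end{align}
Also $L_1^*=0$, while $L_n^*\ge1$ for $n\ge2$.

\subsection{The loss at one split}

We use the standard formulas
\begin{equation}\label{eq:digamma}
  \kappa(\theta)
  =\sum_{j\ge0}\Bigl(\frac1{j+1}-\frac1{j+\theta}\Bigr)
  =\int_0^1\frac{1-(1-s)^{\theta-1}}{s}\dif s,\qquad\theta\ge1.
\end{equation}
The series gives $\kappa(1)=0$, $\kappa'>0$, $\kappa''<0$ and
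$\kappa(\theta+1)=\kappa(\theta)+1/\theta$. So $\kappa(\theta)/\theta$ is
positive on $(1,\infty)$, tends to zero at both ends, and attains its maximum
at a zero of $\theta\kappa'(\theta)-\kappa(\theta)$. The latter function has
derivative $\theta\kappa''(\theta)<0$, so its zero $\theta_*$ is unique.
Consequently,
\begin{equation}\label{eq:speed}
  v_*:=\max_{\theta>1}\frac{\kappa(\theta)}\theta
  =\frac{\kappa(\theta_*)}{\theta_*}=\psi'(\theta_*),
  \qquad \Cht=\frac1{2v_*}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\theta>1$ and $\varphi_\theta(s):=1-s^\theta-(1-s)^\theta$. Then
$0<\varphi_\theta\le\theta-1$ on $(0,1)$, and
\[
  \kappa(\theta)-\frac\theta n
  \le h_{n-1}\E[\varphi_\theta(V_n)]\le\kappa(\theta),\qquad n\ge2.
\]
\end{lemma}

\begin{proof}
For the first claim, add the inequalities $1-\theta(1-s)\le s^\theta<s$ to
their counterparts for $1-s$. Next, $\varphi_\theta$ is concave and vanishes
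at $0$, so $f(s):=\varphi_\theta(s)/s$ decreases from $f(0+)=\theta$ to
$f(1)=0$. By \eqref{eq:splitting-rule} and the symmetry of $\varphi_\theta$,
\[
  h_{n-1}\E[\varphi_\theta(V_n)]
  =\sum_{i=1}^{n-1}\frac{\varphi_\theta(i/n)}i
  =\frac1n\sum_{i=1}^nf(i/n).
\]
This Riemann sum lies between $\int_0^1f-\theta/n$ and $\int_0^1f$. Finally,
\eqref{eq:digamma} gives
$\int_0^1f=\kappa(\theta+1)-1/\theta=\kappa(\theta)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

\subsection{The upper bound}
\label{sec:upper-bound}

Here the comparison function is a power of $n$.

\begin{proposition}\label{prop:upper}
There is a constant $C$ such that, for all $n\ge1$ and real $u\ge0$,
\[
  \P(L_n^*\ge u)\le C\bigl(ne^{-\sqrt{2v_*u}}\bigr)^{\theta_*}.
\]
\end{proposition}

\begin{proof}
Put $t_k=\sqrt{2v_*k}$ and $a_n=\E[\varphi_{\theta_*}(V_n)]>0$. By
Lemma~\ref{lem:split} and \eqref{eq:speed},
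$\theta_*v_*/a_n=\log n+O(1)$. Fix $b\ge0$ such that
$\theta_*v_*/a_n\le\log n+b-t_1$ for all $n\ge2$. We show by induction on $k$
that
\begin{equation}\label{eq:upper-induction}
  \P(L_n^*\ge k)\le(ne^{b-t_k})^{\theta_*}\qquad\text{for all }n\ge1.
\end{equation}
The proposition follows on taking $k=\lceil u\rceil$.

For $k=0$ the right-hand side is at least one. In passing from $k$ to $k+1$,
we may assume $n\ge2$ and $t_{k+1}>\log n+b$, as the claim is otherwise
trivial. Then $t_k\ge t_{k+1}-t_1>\theta_*v_*/a_n$, so
\[
  \theta_*(t_{k+1}-t_k)=\frac{2\theta_*v_*}{t_k+t_{k+1}}\le a_n.
\]
By \eqref{eq:union}, the induction hypothesis and $1-a_n\le e^{-a_n}$,
\[
  \P(L_n^*\ge k+1)\le(ne^{b-t_k})^{\theta_*}(1-a_n)
  \le(ne^{b-t_{k+1}})^{\theta_*}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
\label{sec:lower-bound}

The second induction uses the exact recursion \eqref{eq:product}.

\begin{proposition}\label{prop:lower}
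For each $v>v_*$ there is a constant $C_v$ such that, for all $n\ge1$ and
real $u\ge0$,
\[
  \P(L_n^*\le u)\le C_v\,n^{-1}e^{\sqrt{2vu}}.
\]
\end{proposition}

The next lemma provides the comparison function. We prove it after deducing
the proposition.

\begin{lemma}\label{lem:profile}
For each $v>v_*$ there are $n_0\ge2$ and a nonincreasing function
$W:\R\to(0,1]$ such that $W=1$ on $(-\infty,1]$, $\sup_xe^xW(x)<\infty$, and
\begin{equation}\label{eq:profile}
  \E\bigl[W(x+\log V_n)\,W(x+\log(1-V_n))\bigr]
  \le W\Bigl(x-\frac v{h_{n-1}}\Bigr)
\end{equation}
for all $x\in\R$ and $n\ge n_0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Now put $t_k=\sqrt{2vk}$. We show by induction on $k$ that
\begin{equation}\label{eq:lower-induction}
  \P(L_n^*\le k)\le W\bigl(\log(n/n_0)-t_k\bigr)\qquad\text{for all }n\ge1.
\end{equation}
Since $e^xW(x)$ is bounded, the proposition follows on taking
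$k=\lfloor u\rfloor$.

For $k=0$, the right-hand side is one if $n=1$, and the left-hand side is
zero if $n\ge2$. In passing from $k$ to $k+1$, we may assume
$t_{k+1}<\log(n/n_0)$, as the bound is otherwise one. Then $n>n_0$ and
$t_{k+1}<\log n\le h_{n-1}$, so
\[
  t_{k+1}-t_k=\frac{2v}{t_k+t_{k+1}}\ge\frac v{h_{n-1}}.
\]
Insert the induction hypothesis in \eqref{eq:product} and apply
\eqref{eq:profile} with $x=\log(n/n_0)-t_k$. As $W$ is nonincreasing,
\[
  \P(L_n^*\le k+1)\le W\Bigl(x-\frac v{h_{n-1}}\Bigr)
  \le W\bigl(\log(n/n_0)-t_{k+1}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Choose an integer $N\ge2$ such that $\lambda:=1+1/N$ satisfies
$\lambda^3v_*<v$. Then choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
  \delta e^x\bigl[(N+1)^2x^{N-1}-(x^N-1)\bigr]\le1\qquad\text{for all }x\ge1.
\end{equation}
This is possible because the bracket is negative for large $x$. Define
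\[
  g(x):=\begin{cases}\delta e^x(x^N-1),&x\ge1,\\0,&x<1,\end{cases}
  \qquad\qquad W(x):=\frac1{1+g(x)}.
\]
All the required properties are clear except \eqref{eq:profile}. Write
$V=V_n$, $h=h_{n-1}$ and $\Delta=v/h$. We may assume $x-\Delta>1$, since
otherwise $W(x-\Delta)=1$. Set
\[
  \theta:=1+N/x,\qquad A:=1+g(x),\qquad
  D:=\lambda\delta e^xx^N\varphi_\theta(V)>0.
\]

\step{1} We show that the split lowers $g$ by at most $D$. For $t\ge0$,
\[
  e^t\Bigl(1-\frac tN\Bigr)_+^N
  \ge\Bigl(1-\frac{t^2}{N^2}\Bigr)_+^N
  \ge1-\frac{t^2}N\ge1-\frac{e^t-1}N,
\]
by $e^t\ge(1+t/N)^N$, Bernoulli's inequality, and
$e^t-1\ge t+t^2/2+t^3/6\ge t^2$. Dividing by $e^t$ gives
$(1-t/N)_+^N\ge1-\lambda(1-e^{-t})$. For $s\in(0,1)$ and
$t=(N/x)\log(1/s)$, this reads
\[
  (x+\log s)_+^N\ge x^N-\lambda x^N(1-s^{\theta-1}).
\]
Since $g(z)\ge\delta e^z(z_+^N-1)$ for every real $z$, it follows that
\[
  g(x+\log s)\ge s\,g(x)-\lambda\delta e^xx^N(s-s^\theta).
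\]
Adding the cases $s=V$ and $s=1-V$, we get
\begin{equation}\label{eq:loss}
  g(x+\log V)+g(x+\log(1-V))\ge g(x)-D.
\end{equation}

\step{2} We bound the left-hand side of \eqref{eq:profile}. By
Lemma~\ref{lem:split}, $\varphi_\theta(V)\le N/x$. Together with
\eqref{eq:delta}, this gives
\[
  D\le(N+1)\delta e^xx^{N-1}\le\frac A{N+1},
  \qquad\text{so that}\qquad A-D\ge\frac A\lambda.
\]
Using \eqref{eq:loss} and $(1+y)(1+z)\ge1+y+z$ for $y,z\ge0$, we obtain
\[
  W(x+\log V)\,W(x+\log(1-V))
  \le\frac1{A-D}=\frac1A+\frac D{A(A-D)}\le\frac1A+\frac{\lambda D}{A^2}.
\]
Now $g'(x)=\delta e^x(\theta x^N-1)$ and
$\theta x^N=x^N+Nx^{N-1}\ge N+1$, whence
$\delta e^x\theta x^N\le\lambda g'(x)$. Lemma~\ref{lem:split} and
\eqref{eq:speed} give $\E[\varphi_\theta(V)]\le v_*\theta/h$, and so
$\E[D]\le\lambda^2v_*g'(x)/h$. Therefore
\begin{equation}\label{eq:left}
  \E\bigl[W(x+\log V)\,W(x+\log(1-V))\bigr]
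  \le\frac1A+\lambda^3v_*\,\frac{g'(x)}{hA^2}.
\end{equation}

\step{3} We bound the right-hand side of \eqref{eq:profile}. For $z>1$ we
have $g'(z)=\delta e^zQ(z)$, where $Q(z)=z^N-1+Nz^{N-1}$ satisfies
$Q'(z)\le N^2z^{N-1}\le NQ(z)$. Thus $(\log g')'\le N+1$ on $(1,\infty)$, and
$g'\ge e^{-(N+1)\Delta}g'(x)$ on $[x-\Delta,x]$. Hence
\begin{equation}\label{eq:right}
  W(x-\Delta)\ge\frac1A+\frac{g(x)-g(x-\Delta)}{A^2}
  \ge\frac1A+ve^{-(N+1)\Delta}\,\frac{g'(x)}{hA^2}.
\end{equation}
Since $\lambda^3v_*<v$ and $\Delta=v/h_{n-1}\to0$, there is $n_0\ge2$, not
depending on $x$, such that $ve^{-(N+1)\Delta}\ge\lambda^3v_*$ for all
$n\ge n_0$. For these $n$, \eqref{eq:left} and \eqref{eq:right} give
\eqref{eq:profile}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniqueness of $\theta_*$ and the two expressions for $\Cht$ were
obtained with \eqref{eq:speed}. For $n\ge2$ let
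$X_n:=L_n^*/(\Cht(\log n)^2)$. Take $u=a^2\Cht(\log n)^2$ in
Propositions~\ref{prop:upper} and~\ref{prop:lower}, with $v=v_*/a$ in the
latter. This yields
\begin{align}
  \P(X_n\ge a^2)&\le Cn^{-\theta_*(a-1)},&&a>1,\label{eq:final-upper}\\
  \P(X_n\le a^2)&\le C_{v_*/a}\,n^{-(1-\sqrt a)},&&0<a<1.
  \label{eq:final-lower}
\end{align}
Both bounds are summable along $n=2^j$. The Borel--Cantelli lemma, applied
for each positive rational $a\ne1$, shows that $X_{2^j}\to1$ almost surely.
For $2^j\le n\le2^{j+1}$, the monotonicity \eqref{eq:monotone} gives
\[
  \Bigl(\frac j{j+1}\Bigr)^2X_{2^j}\le X_n
  \le\Bigl(\frac{j+1}j\Bigr)^2X_{2^{j+1}},
\]
so $X_n\to1$ almost surely.

By \eqref{eq:final-upper}, $\P(X_n\ge a^2)\le C2^{-\theta_*(a-1)}$ for all
$n\ge2$ and $a>1$. Every moment of $X_n$ is therefore bounded in $n$. Hence
$(|X_n-1|^p)_{n\ge2}$ is uniformly integrable, and $X_n\to1$ in $L^p$, for
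each $p\in[1,\infty)$.
\end{proof}

\section*{Acknowledgement \& Statement on AI use}

Theorem~\ref{thm:main}, including the value of the constant, is due to Heng
Ma, whose notation we have kept. This note was written by Claude, an AI model
made by Anthropic.

\begin{thebibliography}{99}

\bibitem{AldousCladograms}
D.~Aldous, \emph{Probability distributions on cladograms}, Random Discrete
Structures, IMA Vol. Math. Appl., vol.~76, Springer, New York, 1996,
pp.~1--18.

\bibitem{AldousJansonII}
D.~J. Aldous and S.~Janson, \emph{The critical beta-splitting random tree II:
Overview and open problems}, arXiv:2303.02529v3, 2025.

\bibitem{AldousJansonIII}
D.~J. Aldous and S.~Janson, \emph{The critical beta-splitting random tree
III: The exchangeable partition representation and the fringe tree},
arXiv:2412.09655, 2024.

\bibitem{AldousPittel}
D.~J. Aldous and B.~Pittel, \emph{The critical beta-splitting random tree I:
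Heights and related results}, Ann. Appl. Probab. \textbf{35} (2025),
158--195.

\bibitem{Bertoin}
J.~Bertoin, \emph{The asymptotic behavior of fragmentation processes},
J. Eur. Math. Soc. \textbf{5} (2003), 395--416.

\bibitem{ChauvinDrmota}
B.~Chauvin and M.~Drmota, \emph{The random multisection problem, travelling
waves and the distribution of the height of $m$-ary search trees},
Algorithmica \textbf{46} (2006), 299--327.

\bibitem{Drmota}
M.~Drmota, \emph{An analytic approach to the height of binary search trees},
Algorithmica \textbf{29} (2001), 89--119.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{The first birth problem for an age-dependent
branching process}, Ann. Probab. \textbf{3} (1975), 790--801.

\bibitem{Ma}
H.~Ma, \emph{The height of discrete-time critical beta-splitting trees},
arXiv:2609.14329, 2026.

\bibitem{MajumdarDeanKrapivsky}
S.~N. Majumdar, D.~S. Dean, and P.~L. Krapivsky, \emph{Understanding search
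trees via statistical physics}, arXiv:cond-mat/0410498, 2004.

\bibitem{Weinberger}
H.~F. Weinberger, \emph{Long-time behavior of a class of biological models},
SIAM J. Math. Anal. \textbf{13} (1982), 353--396.

\end{thebibliography}

\end{document}
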